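\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DS}{\mathbb D^{\times}}
\newcommand{\cs}{c_\star}

\title[The multiplicative Dirichlet spectrum]{The multiplicative Dirichlet spectrum lies between $[0,0.38198]$ and $\left[0,\frac5{13}\right]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative Dirichlet spectrum $\DS$, the set of values of the uniform Littlewood constant
$L(x,y)=\limsup_{Q\to\infty}Q\min_{1\le q\le Q}\|qx\|\|qy\|$. We prove that
$$
[0,\cs]\subset\DS\subset\left[0,\tfrac5{13}\right],
$$
where $\cs=0.381982\ldots$ is explicit and $5/13=0.384615\ldots$. This confirms Schleischitz's prediction that $\DS$ contains an interval starting at $0$, and determines $\DS$ outside a window of length less than $0.003$. Since $\cs>(3-\sqrt5)/2$, Fibonacci lattices are not extremal for this problem. We also show that, for every $c\in[0,\cs]$, the level set $\{L=c\}$ has positive Hausdorff dimension in every non-empty open set.
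\end{abstract}

\maketitle

\section{Introduction}
Write $\|\cdot\|$ for the distance to the nearest integer. For $(x,y)\in\R^2$ and a positive integer $Q$, put
$$
D_Q(x,y)=Q\min_{1\le q\le Q}\|qx\|\,\|qy\|.
$$
The {\it uniform Littlewood constant} of $(x,y)$ is
$$
L(x,y)=\limsup_{Q\to\infty}D_Q(x,y).
$$
Littlewood's conjecture says that the corresponding lower limit always vanishes. Bandi, Fregoli and Kleinbock \cite{BFK} proved that $L=0$ almost everywhere and asked whether $L=0$ everywhere. This question became known as the uniform Littlewood conjecture.

Schleischitz \cite{Sch} disproved it by showing that $L>1/188$ on a residual set. Moshchevitin \cite{Mosh} found a short proof with a better constant, based on the Fibonacci numbers $F_n$. The constant attached to Fibonacci lattices is
$$
\omega=\lim_{n\to\infty}D_{F_n-1}\left(\frac1{F_n},\frac{F_{n-1}}{F_n}\right)=\frac{3-\sqrt5}{2}=0.381966\ldots.
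$$
Later work dealt with the size of the set $\{L>0\}$. Shulga \cite{Shu} proved that it has positive Hausdorff dimension, and Neckrasov, Wu and Yang \cite{NWY} proved that it is winning. Mirzadeh \cite{Mir} showed that each positive superlevel set of $L$ has dimension less than $2$.

We are concerned with the values of $L$, which form the {\it multiplicative Dirichlet spectrum}
$$
\DS=\{L(x,y):(x,y)\in\R^2\}.
$$
Minkowski's convex body theorem gives $\DS\subset[0,1/2]$. Schleischitz \cite[Problem 4]{Sch} asked for a determination of $\DS$, and suggested that it contains an interval $[0,c]$ with $0<c\le1/2$.

To state our result, put
\begin{equation}\label{def:constants}
\theta=[0;4,1,5,1,1,1,\ldots],\qquad u=1-3\theta,\qquad v=31\theta-6,
\end{equation}
and
$$
\cs=\frac{17uv}{u+16v}=0.381982\ldots.
$$

\begin{theorem}\label{thm:main}
The multiplicative Dirichlet spectrum satisfies
$$
[0,\cs]\subset\DS\subset\left[0,\frac5{13}\right].
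$$
Moreover, $L\ge\cs$ on a dense $G_\delta$ subset of $\R^2$.
\end{theorem}

\begin{remark}
One might expect the spectrum to end at the Fibonacci constant $\omega$. It does not, because $\cs>\omega$. Theorem \ref{thm:main} solves Schleischitz's problem outside the window $(\cs,5/13]$, whose length is less than $0.0027$. We do not determine $\DS$ inside this window. In particular, we do not claim that $\cs$ is the largest element of $\DS$.
\end{remark}

The second inclusion comes from a multiplicative form of Dirichlet's theorem.

\begin{theorem}\label{thm:upper}
For all $x,y\in\R$ and every integer $Q\ge10$ there is an integer $1\le q\le Q$ with
$$
\|qx\|\,\|qy\|\le\frac{5}{13(Q+1)}.
$$
\end{theorem}

The constant in this statement cannot be lowered, as $Q=12$ and $(x,y)=(1/13,5/13)$ show.

Our construction also gives information on the level sets
$$
\Theta_c=\{(x,y)\in\R^2:L(x,y)=c\}.
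$$

\begin{theorem}\label{thm:dimension}
For every $c\in[0,\cs]$ and every non-empty open set $U\subset\R^2$,
$$
\dim_H(\Theta_c\cap U)\ge\frac1{40}.
$$
\end{theorem}

We have not optimized this exponent. By \cite{Mir}, the dimension is less than $2$ when $c>0$.

To prescribe the value of $L$ we apply the intermediate value theorem along rational lines. This device descends from Khintchine's construction of singular vectors. Agin and Weiss \cite{AW} used it for Dirichlet spectra with respect to norms, and Schleischitz \cite{Sch} suggested trying their method on $\DS$. It requires a dense supply of points at which some $D_Q$ is large. As in \cite{Mosh}, ours come from continued fractions with long runs of the digit $1$. The new step is to attach the block $4,1,5$ to both ends of the run and then to displace the resulting rational point. The large digits create a few small products, and the displacement raises all of them above the Fibonacci level.

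\section{Preliminaries}
Subsection \ref{subsec:lines} records two elementary properties of $D_Q$. Subsection \ref{subsec:words} introduces the continued fractions that we use, and Subsection \ref{subsec:equi} shows that the associated rational points are equidistributed. Distances in $\R^2$ are taken in the maximum norm, and squares have sides parallel to the axes.

\subsection{Rational lines}\label{subsec:lines}
The function $D_Q$ is $\Z^2$-periodic. Since $\|\cdot\|$ is $1$-Lipschitz and at most $1/2$,
\begin{equation}\label{eq:lip}
|D_Q(z)-D_Q(z')|\le Q^2|z-z'|\qquad(z,z'\in\R^2).
\end{equation}
By a {\it rational line} of {\it height} $q$ we mean a line $x=p/q$ or $y=p/q$, where $p/q$ is in lowest terms. On such a line
\begin{equation}\label{eq:vanish}
D_Q=0\qquad\text{for all }Q\ge q.
\end{equation}
A {\it rational segment} is a closed segment of positive length on a rational line, and its height is that of the line.

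\subsection{A family of palindromes}\label{subsec:words}
For $n\ge1$ consider the word
$$
W_n=(4,1,5,\underbrace{1,\ldots,1}_{2n},5,1,4),
$$
and write $[0;W_n]=g_n/M_n$ in lowest terms. We usually drop the index $n$. Clearly $g/M\to\theta$ as $n\to\infty$. The recurrence for denominators gives $M_n\asymp\omega^{-n}$.

\begin{lemma}\label{lem:words}
The following statements hold.
\begin{enumerate}
\item[(i)] $g^2\equiv-1\pmod M$.
\item[(ii)] Let $n\to\infty$ along a sequence, and let $j,j'$ be integers depending on $n$ such that $j'\equiv gj\pmod M$ and $|j|,|j'|\to\infty$. Then
$$
\liminf\frac{|jj'|}{M}\ge\frac1{\sqrt5}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_n=(w_1,\ldots,w_\ell)$, and let $p_i/q_i$ be the convergents of $g/M$. Since $W_n$ is a palindrome, $q_{\ell-1}=p_\ell=g$. Since $\ell$ is even, $p_\ell q_{\ell-1}-p_{\ell-1}q_\ell=-1$. This gives (i).

For (ii) we may assume that $j>0$ and $0<j|j'|/M<1/2$. Write $j'=gj-pM$. By Legendre's theorem, $(p,j)=h(p_i,q_i)$ for some $h\ge1$ and $i<\ell$. Perron's formula gives
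$$
\frac{j|j'|}{M}=\frac{h^2}{[w_{i+1};w_{i+2},\ldots,w_\ell]+[0;w_i,\ldots,w_1]}.
$$
The denominator is less than $7$, so $h=1$. Now $q_i=j\to\infty$ forces $i\to\infty$, and $|j'|\le q_\ell/q_{i+1}\le6^{\ell-i-1}$ forces $\ell-i\to\infty$. Hence the denominator tends to $[1;1,1,\ldots]+[0;1,1,\ldots]=\sqrt5$.
\end{proof}

\subsection{Equidistribution}\label{subsec:equi}
For $a$ coprime to $M$, let $b\equiv ga\pmod M$, and let $\bar a,\bar b$ be the inverses of $a,b$ modulo $M$. Put
$$
P_a=\left(\frac aM,\frac bM,\frac{\bar a}M,\frac{\bar b}M\right)\in\R^4/\Z^4.
$$
We use two classical results. Write $e(t)=e^{2\pi it}$. The Weil--Estermann bound \cite[Corollary 11.12]{IK} states that
$$
\Big|\sum_{a\in(\Z/M\Z)^*}e\Big(\frac{ka+l\bar a}{M}\Big)\Big|\le\tau(M)\gcd(k,l,M)^{1/2}M^{1/2},
$$
where $\tau$ is the divisor function. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, for every integer $K\ge2$ the discrepancy of points $z_1,\ldots,z_N\in\R^4/\Z^4$ with respect to boxes is
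$$
\ll\frac1K+(\log K)^4\max_{h\in\Z^4,\ 0<|h|_\infty\le K}\Big|\frac1N\sum_{i=1}^Ne(h\cdot z_i)\Big|.
$$

\begin{lemma}\label{lem:equi}
For every $\epsilon>0$, the points $P_a$, $a\in(\Z/M\Z)^*$, have discrepancy $O_\epsilon(M^{-1/4+\epsilon})$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:words}(i) gives $\bar b\equiv-g\bar a$. Thus $h\cdot P_a\equiv(ka+l\bar a)/M\pmod1$, with $k=h_1+gh_2$ and $l=h_3-gh_4$. Modulo $M$,
$$
k(h_1-gh_2)\equiv h_1^2+h_2^2,\qquad l(h_3+gh_4)\equiv h_3^2+h_4^2.
$$
Hence $\gcd(k,l,M)\le2K^2$ whenever $0<|h|_\infty\le K$. There are $M^{1+o(1)}$ points, and $\tau(M)=M^{o(1)}$. So the discrepancy is $\ll K^{-1}+K(\log K)^4M^{-1/2+o(1)}$. Take $K=\lceil M^{1/4}\rceil$.
\end{proof}

\section{Overview of the proof of Theorem \ref{thm:main}}
The argument consists of the following steps.
\begin{enumerate}
\item Start from the point $(a/M,b/M)$. Its multiples are the points $(j/M,j'/M)$ with $j'\equiv gj\pmod M$.
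\item Subtract $\lambda/M^2$ from both coordinates, for a fixed $\lambda$. In the $q$th multiple this replaces $j,j'$ by $j-\lambda t$, $j'-\lambda t$, where $t=q/M$.
\item If $|j|$ and $|j'|$ are both large, the displacement is negligible. The run of ones then makes the normalized product at least $1/\sqrt5-o(1)$.
\item If $j$ is bounded, then $t\equiv j\bar a/M\pmod1$ is controlled by $\bar a/M$. Taking $\bar a/M$ close to $6/17$ reduces the estimate to one inequality for $\theta$. The same choice of $\bar b/M$ handles bounded $j'$.
\item By Lemma \ref{lem:equi}, these two conditions can be met with $(a/M,b/M)$ in any prescribed square.
\item Join a point of a rational line to a nearby point where some $D_Q$ is large, moving along rational lines. Stop when the largest value of $D_Q$ is slightly below the target $c$. Repeating this in smaller and smaller squares produces a point of $\Theta_c$.
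\item Prove Theorem \ref{thm:upper} by testing a few combinations of the denominators of the two Farey neighbours of $x$.
\end{enumerate}
The gain over the Fibonacci constant takes place in Step 4.

\section{A uniform bound for the multiples of $\theta$}
With $u,v$ as in \eqref{def:constants}, put
$$
\sigma=\frac{17(v-u)}{u+16v}=0.0303\ldots,\qquad\lambda=34-\sigma.
$$
This choice gives
\begin{equation}\label{eq:balance}
\Big(1+\frac{\sigma}{17}\Big)u=\Big(1-\frac{16\sigma}{17}\Big)v=\cs.
\end{equation}
The next lemma is the inequality needed in Step 4. Its proof is a direct computation, given in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:key}
Let $j\ne0$ be an integer, and let $t\in(-1,1)$ satisfy $t\equiv6j/17\pmod1$. Then
$$
|j-\lambda t|\,\|j\theta\|\ge\cs.
$$
\end{lemma}

\section{Points with a large value of $D_Q$}
For $a,b$ as in Subsection \ref{subsec:equi}, define
$$
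Z_a=\left(\frac aM-\frac{\lambda}{M^2},\ \frac bM-\frac{\lambda}{M^2}\right).
$$

\begin{lemma}\label{lem:peak}
Let $0<c<\cs$. There is $\delta>0$ such that the following holds for all large $n$. If
\begin{equation}\label{eq:inverse}
\Big\|\frac{\bar a}M-\frac6{17}\Big\|<\delta,\qquad\Big\|\frac{\bar b}M-\frac6{17}\Big\|<\delta,
\end{equation}
then $D_Q(Z_a)>c$ for some integer $Q\in[M/2,M]$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<1/3$ with $(1-\varepsilon)\cs>c$, and let $Q=\lfloor(1-\varepsilon)M\rfloor$. Suppose that the lemma is false. Then, along a sequence of $n\to\infty$, there are points $Z_a=(x,y)$ and integers $1\le q\le Q$ such that both distances in \eqref{eq:inverse} tend to $0$ and
\begin{equation}\label{eq:contrary}
\limsup M\|qx\|\|qy\|\le\frac{c}{1-\varepsilon}<\cs.
\end{equation}
Let $j,j'\in(-M/2,M/2]$ be the residues of $qa,qb$ modulo $M$, and put $t=q/M$. The residues are non-zero, and $j'\equiv gj$, $j\equiv-gj'\pmod M$. Modulo $1$ we have
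$$
qx\equiv\frac{j-\lambda t}{M},\qquad qy\equiv\frac{j'-\lambda t}{M},\qquad t\equiv\frac{j\bar a}{M}\equiv\frac{j'\bar b}{M}.
$$
After passing to a subsequence, $t\to t_0\in[0,1-\varepsilon]$, and one of three cases occurs.

\textbf{Case 1: $j$ is constant.} Then $t_0\equiv6j/17\pmod1$. Also $M\|qx\|\to|j-\lambda t_0|$, and
$$
\|qy\|=\Big\|\frac{jg}{M}-\frac{\lambda t}{M}\Big\|\to\|j\theta\|.
$$
Lemma \ref{lem:key} now contradicts \eqref{eq:contrary}.

\textbf{Case 2: $j'$ is constant.} In the same way, $t_0\equiv6j'/17\pmod1$, $M\|qy\|\to|j'-\lambda t_0|$ and $\|qx\|\to\|j'\theta\|$. Again Lemma \ref{lem:key} contradicts \eqref{eq:contrary}.

\textbf{Case 3: $|j|,|j'|\to\infty$.} We have $M\|qx\|\ge|j|-\lambda$ and $M\|qy\|\ge|j'|-\lambda$. By Lemma \ref{lem:words}(ii),
$$
\liminf M\|qx\|\|qy\|\ge\frac1{\sqrt5}>\cs,
$$
which also contradicts \eqref{eq:contrary}.
\end{proof}

\begin{proposition}\label{prop:dense}
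Let $0<c<\cs$, and let $\rho>0$ be sufficiently small in terms of $c$. Put $H=\lceil\rho^{-19}\rceil$. Then every square of side $\rho$ contains a point $z^*\in H^{-1}\Z^2$ with $D_Q(z^*)>c$ for some $Q\ge1/\rho$.
\end{proposition}

\begin{proof}
Fix $c'\in(c,\cs)$ and take $\delta$ from Lemma \ref{lem:peak} for $c'$. Choose $n$ with $M\asymp\rho^{-9}$. Require that $(a/M,b/M)$ lie, modulo $\Z^2$, in the concentric square of side $\rho/2$, and that \eqref{eq:inverse} hold. These conditions ask $P_a$ to lie in a box of volume $\gg_\delta\rho^2$. The discrepancy in Lemma \ref{lem:equi} is $o(\rho^2)$, so such an $a$ exists.

Lemma \ref{lem:peak} gives $Q\in[M/2,M]$ with $D_Q(Z_a)>c'$. Round the appropriate integer translate of $Z_a$ to a nearest point $z^*\in H^{-1}\Z^2$. For small $\rho$ this point lies in the given square. By \eqref{eq:lip},
$$
D_Q(z^*)>c'-M^2/H=c'-O(\rho)>c.\qedhere
$$
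\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:upper}}

\subsection{Prescribing the value}\label{subsec:construction}
By Proposition \ref{prop:dense}, the open set $\bigcup_{Q\ge k}\{D_Q>\cs-1/k\}$ is dense for every $k\ge3$. The intersection of these sets is $\{L\ge\cs\}$, so Baire's theorem gives the last assertion of Theorem \ref{thm:main}.

By \eqref{eq:vanish}, $L=0$ on every rational line. Now fix $0<c\le\cs$ and a non-empty open set $U$. We construct a point of $\Theta_c\cap U$.

Choose a rational segment $S_0$ and $\rho_0>0$ such that the closed $\rho_0$-neighbourhood of $S_0$ lies in $U$. Let $\ell_0$ be the length of $S_0$ and $H_0$ its height. Define
$$
G(z)=\sup_{Q\ge H_0}D_Q(z).
$$
Then $G=0$ on $S_0$. By \eqref{eq:lip} and \eqref{eq:vanish}, $G$ is $H^2$-Lipschitz on every rational line of height at most $H$.

Fix numbers $0=\gamma_0<\gamma_1<\gamma_2<\cdots$ tending to $c$. We choose $\rho_1,\rho_2,\ldots$ in turn, and put
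$$
H_n=\lceil\rho_n^{-19}\rceil,\qquad\ell_n=\rho_n^{39}.
$$
We take $\rho_n\le\min\{\rho_{n-1}/2,1/H_{n-1}\}$ so small that Proposition \ref{prop:dense} applies with $\gamma_{2n}$ and $\rho_n$ in place of $c$ and $\rho$, and that
\begin{align}
H_n^2\ell_n&\le\gamma_{2n}-\gamma_{2n-1},\label{eq:small1}\\
H_{n-1}^2\rho_n&<\gamma_{2n-1}-\gamma_{2n-2}.\label{eq:small2}
\end{align}
The only {\it segment of level $0$} is $S_0$. For $n\ge1$, a {\it segment of level $n$} is a rational segment of length $\ell_n$ and height at most $H_n$ on which
$$
\gamma_{2n-1}\le G\le\gamma_{2n}.
$$

\begin{lemma}\label{lem:step}
If $z$ lies on a segment of level $n-1$, then there is a segment of level $n$ all of whose points are within distance $\rho_n$ of $z$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:dense} to the square of side $\rho_n$ centred at $z$. Since $1/\rho_n\ge H_0$, we obtain $z^*\in H_n^{-1}\Z^2$ in this square with $G(z^*)>\gamma_{2n}$. Join $z$ to $z^*$ by moving first along the line of the given segment and then perpendicularly to it. This path stays in the square and lies on two rational lines of height at most $H_n$. Hence $G$ is continuous along it.

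Since $G(z)\le\gamma_{2n-2}$, some point of the path has $G=(\gamma_{2n-1}+\gamma_{2n})/2$. Take a segment of length $\ell_n$ centred at this point and lying on one of the two lines. By \eqref{eq:small1}, it is a segment of level $n$.
\end{proof}

Choose any $z_0\in S_0$. Having chosen $z_{n-1}$, let $S_n$ be a segment given by Lemma \ref{lem:step}, and choose any $z_n\in S_n$. The points $z_n$ converge to a point $z$, and
\begin{equation}\label{eq:tail}
|z-z_n|\le2\rho_{n+1}\qquad(n\ge0).
\end{equation}
In particular, $z\in U$. For each $Q\ge H_0$ we have $D_Q(z_n)<c$ for all $n$, so $D_Q(z)\le c$. Thus $L(z)\le c$.

For each $n\ge1$ there is $Q_n\in[H_0,H_n)$ with $D_{Q_n}(z_n)\ge\gamma_{2n-1}$. If $Q_n\le H_{n-1}$, then \eqref{eq:lip} and \eqref{eq:small2} would give
$$
D_{Q_n}(z_n)\le\gamma_{2n-2}+H_{n-1}^2\rho_n<\gamma_{2n-1}.
$$
So $Q_n>H_{n-1}$, and $Q_n\to\infty$. By \eqref{eq:tail} and \eqref{eq:small2},
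$$
D_{Q_n}(z)\ge\gamma_{2n-1}-2H_n^2\rho_{n+1}\ge\gamma_{2n-1}-2(\gamma_{2n+1}-\gamma_{2n}).
$$
The right-hand side tends to $c$. Therefore $L(z)=c$, and $[0,\cs]\subset\DS$.

\subsection{The upper bound}
We now prove Theorem \ref{thm:upper}. It gives $\DS\subset[0,5/13]$, and so completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\mu=\min_{1\le k\le Q}\|kx\|\|ky\|$, and suppose that $(Q+1)\mu>5/13$. Since $\mu>0$, there are consecutive Farey fractions of order $Q$ with $p/q<x<p'/q'$. They satisfy $p'q-pq'=1$ and $q+q'\ge Q+1$. Replacing $x$ by $-x$ if necessary, assume that $q\le q'$. Put
$$
A=\frac q{Q+1},\qquad B=\frac{q'}{Q+1},\qquad\alpha=\frac{qx-p}{\mu},\qquad\beta=\frac{p'-q'x}{\mu},\qquad\gamma=\alpha+\beta.
$$
Then $0<A\le B<1$, $A+B\ge1$, and
$$
\Delta:=B\alpha+A\beta=\frac1{(Q+1)\mu}<\frac{13}5.
$$
Let $\xi,\eta\in[0,1)$ be the fractional parts of $qy$ and $-q'y$.

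Call a pair $(m,n)$ of non-negative integers {\it admissible} if $1\le m+n\le10$ and $|mA-nB|<1$. For such a pair, $k=mq-nq'$ satisfies $|k|\le Q$. Also $k\ne0$, because $q,q'$ are coprime and $q+q'>10$. Since $\|kx\|\le\mu(m\alpha+n\beta)$, we obtain
\begin{equation}\label{eq:adm}
(m\alpha+n\beta)\,\|m\xi+n\eta\|\ge1\qquad\text{for every admissible }(m,n).
\end{equation}
The pairs $(1,0)$, $(0,1)$, $(1,1)$ are admissible. Thus $\alpha,\beta\ge2$, and none of $\xi,\eta,\xi+\eta$ is an integer. Replacing $y$ by $-y$ if necessary, assume that $\zeta:=1-\xi-\eta>0$. Then
\begin{equation}\label{eq:three}
\xi\ge\frac1\alpha,\qquad\eta\ge\frac1\beta,\qquad\frac1\gamma\le\zeta\le1-\frac1\alpha-\frac1\beta\le1-\frac4\gamma.
\end{equation}
In particular, $\gamma\ge5$.

\textbf{Step 1: some admissible pair has $m+n=5$ and $X:=m\alpha+n\beta<13$.}
For $m+n=5$ and $T=mA-nB$ we have the identity
$$
5\Delta=(A+B)X-T(\alpha-\beta).
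$$
As $n$ runs from $0$ to $5$, the number $T$ decreases from $5A$ to $-5B$ in steps of $A+B$. Take the two consecutive pairs with values $T_1\ge0>T_2$.

If both are admissible, choose one with $T(\alpha-\beta)\le0$. Otherwise one of them has $|T|\ge1$. Then the other has $|T|\le A+B-1<1$, and we choose it. Since $T>0$ implies $m\ge1$, and $T<0$ implies $n\ge1$, this pair satisfies
$$
T(\alpha-\beta)\le|T|X\le(A+B-1)X.
$$
In both cases $X\le5\Delta<13$. We fix this pair $(m,n)$.

\textbf{Step 2: the inequalities}
\begin{equation}\label{eq:balanced}
3B-2A<1,\qquad\gamma<\frac{26}5
\end{equation}
\textbf{cannot both hold.}
Suppose that they do. Then $(2,3)$ and $(3,2)$ are admissible. So is $(5,5)$, because
$$
0\le5(B-A)=2(3B-2A)-(A+B)<1.
$$
Applying \eqref{eq:adm} to $(5,5)$ gives $|5\zeta-1|\ge1/(5\gamma)>1/26$. By \eqref{eq:three}, $5\zeta-1>-1/26$. Hence $\zeta>27/130$, and so $\xi+\eta<0.8$.

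If one of $\xi,\eta$ were at least $0.48$, we would have
$$
\gamma\ge\frac1\xi+\frac1\eta\ge\frac1{0.48}+\frac1{0.32}>\frac{26}5.
$$
So $\xi-2\zeta$ and $\eta-2\zeta$ are both less than $0.48-27/65<1/14$. These two numbers are congruent modulo $1$ to $3\xi+2\eta$ and $2\xi+3\eta$. Moreover, $3\alpha+2\beta$ and $2\alpha+3\beta$ are at most $3\gamma-2<14$. Therefore \eqref{eq:adm} forces
$$
2\zeta-\xi\ge\frac1{3\alpha+2\beta},\qquad2\zeta-\eta\ge\frac1{2\alpha+3\beta}.
$$
Adding these gives $5\zeta-1\ge4/(5\gamma)$. Together with $\zeta\le1-4/\gamma$, this yields $\gamma\ge26/5$, a contradiction.

\textbf{Step 3: $A<1/2$ and $n\le2$.}
If $A\ge1/2$, then
$$
\frac{13}5>\Delta\ge\frac\gamma2+2(A+B-1).
$$
Thus $\gamma<26/5$ and, since $\gamma\ge5$, also $A+B<1.05$. It follows that $B<0.55$, so \eqref{eq:balanced} holds.

If $n\ge3$, then $3B-2A\le nB-mA<1$. When $\beta\ge\alpha$ we have $5\gamma/2\le X<13$. When $\beta<\alpha$ we have $\gamma/2\le\Delta<13/5$. So \eqref{eq:balanced} holds again. Both possibilities are excluded by Step 2.

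\textbf{Step 4: the contradiction.}
The pair $(2,0)$ is now admissible, so
\begin{equation}\label{eq:double}
\frac1\alpha\le\|\xi\|\le\frac12-\frac1{4\alpha}.
\end{equation}
In particular, $\alpha\ge5/2$. If $n=0$, then $\alpha<13/5$, and \eqref{eq:double} gives $25/13<5\|\xi\|<105/52$. Hence $\|5\xi\|<1/13$, contrary to \eqref{eq:adm}.

Let $n\in\{1,2\}$. From $X<13$, $\alpha\ge5/2$ and $\beta\ge2$ we get $\alpha,\beta<3$. By \eqref{eq:three}, $\eta+\zeta>1/3+1/6$, so $\xi<1/2$. Now \eqref{eq:double} gives $1-2\xi\ge1/(2\alpha)$. Put $Y=m\xi+n\eta$, and note that $X=n\gamma+(5/2-n)\cdot2\alpha$. Two applications of the Cauchy--Schwarz inequality give
$$
Y\ge\frac m\alpha+\frac n\beta\ge\frac{25}X>\frac{25}{13}
$$
and
$$
\frac52-Y=n\zeta+\Big(\frac52-n\Big)(1-2\xi)\ge\frac n\gamma+\frac{5/2-n}{2\alpha}\ge\frac{25}{4X}>\frac{25}{52}.
$$
Thus $2-1/13<Y<2+1/52$. So $X\|Y\|<1$, contrary to \eqref{eq:adm}.
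\end{proof}

\section{Hausdorff dimension of level sets}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
The set $\Theta_0\cap U$ contains a segment, so let $0<c\le\cs$. We use the construction of Subsection \ref{subsec:construction}, in which $z_n$ could be any point of $S_n$. When choosing $\rho_n$, we require in addition that
$$
N_n:=\Big\lfloor\frac{\ell_{n-1}}{5\rho_n}\Big\rfloor\ge\frac{\ell_{n-1}}{10\rho_n}\ge\rho_n^{-39/40}=\ell_n^{-1/40}.
$$
On each constructed segment of level $n-1$, mark $N_n$ points with spacing $5\rho_n$. Apply Lemma \ref{lem:step} once to each marked point. This gives a tree of segments, and every infinite branch converges to a point of $\Theta_c\cap U$.

Let $E$ be the set of these limits. Let $\nu$ be the probability measure on $E$ obtained by choosing the marked points uniformly at every step. The branches through a given segment of level $n\ge1$ have total mass at most $1/N_n\le\ell_n^{1/40}$. If two branches first differ at level $i$, then by \eqref{eq:tail} their limits are at least $5\rho_i-4\rho_i=\rho_i$ apart.

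Let $V$ be a square of side $r$, where $\rho_{n+1}\le r<\rho_n$ and $n\ge1$. All branches with limit in $V$ pass through the same segment of level $n$. By \eqref{eq:tail}, their marked points on this segment lie in an interval of length $r+4\rho_{n+1}$. So there are at most $2r/\rho_{n+1}$ such points. Hence
$$
\nu(V)\le\ell_n^{1/40}\min\Big\{1,\frac{2r}{\rho_{n+1}N_{n+1}}\Big\}\le\ell_n^{1/40}\min\Big\{1,\frac{20r}{\ell_n}\Big\}\le(20r)^{1/40}.
$$
The mass distribution principle gives $\dim_HE\ge1/40$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{sec:appendix}
We first show that
\begin{equation}\label{eq:golden}
k\|k\omega\|\ge0.437\qquad(k\ge2).
\end{equation}
For $k=2$ the left side is $0.472\ldots$. Let $k\ge3$, and let $l$ be the integer nearest to $k\omega$. The norm of $k\omega-l$ is a non-zero integer, so $\|k\omega\|(\sqrt5k+\|k\omega\|)\ge1$. If \eqref{eq:golden} failed, this would give $k\|k\omega\|\ge(\sqrt5+0.437/9)^{-1}>0.437$, a contradiction.

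Next, put
$$
d=13-34\omega=0.013155\ldots,\qquad\kappa=\frac1{1+8d}=0.90477\ldots.
$$
With $\varphi=(1+\sqrt5)/2=2-\omega$, we have
$$
\theta=\frac{6\varphi+1}{29\varphi+5}=\frac{22-57\omega}{105-272\omega}=\kappa(22-57\omega).
$$
The middle equality holds because both cross products equal $1193-730\varphi$. Substituting into \eqref{def:constants} gives
\begin{equation}\label{eq:uv}
u=\kappa(\omega+3d)=0.381302\ldots,\qquad v=\kappa(\omega+4d)=0.393205\ldots.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $t=6j/17+i$ with $i\in\Z$, and put $k=11j+34i$, $s=j+3i$. Then
$$
j=34s-3k,\qquad t=s-\frac k{17},\qquad\lambda t-j=k-\sigma t.
$$
If $k=0$, then $|t|<1$ gives $s=0$, and so $j=0$. Hence $k\ne0$. Changing the signs of $j$ and $t$ if necessary, assume that $k\ge1$. By \eqref{def:constants} and \eqref{eq:uv},
\begin{equation}\label{eq:jtheta}
j\theta\equiv ku+s(v-u)=\kappa\bigl(k\omega+(3k+s)d\bigr)\pmod1.
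\end{equation}

If $k=1$, then $s\in\{0,1\}$. The corresponding values of $|j-\lambda t|\|j\theta\|$ are the two products in \eqref{eq:balance}, and both equal $\cs$.

Let $k\ge2$. Let $l$ be the integer nearest to $ku+s(v-u)$, and put
$$
r=3k+s-8l,\qquad E=k\omega-l.
$$
Since $l=\kappa(l+8ld)$, we obtain from \eqref{eq:jtheta} that $\|j\theta\|=\kappa|E+rd|$. Also
\begin{equation}\label{eq:t}
t=r-8\Big(\frac{13k}{34}-l\Big)=r-8E-\frac{4kd}{17}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
k|E+rd|\ge0.437.
\end{equation}
If $rE\ge0$, then $|E+rd|\ge|E|\ge\|k\omega\|$, and \eqref{eq:golden} applies. The case $r\le-1$, $E>0$ does not occur, since \eqref{eq:t} would give $t<-1$.

It remains to treat $r\ge1$, $E<0$. Here $t<1$ means that
$$
(r-1)+8|E|<\frac{4kd}{17}.
$$
By \eqref{eq:golden}, $0.437\le k|E|<k^2d/34$, so $k\ge34$. Consequently
$$
r<1+\frac{4kd}{17}\le\frac k{34}+\frac{4kd}{17}<\frac k{17}.
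$$
Put $k'=k-34r$ and $l'=l-13r$. Then $|k'|<k$ and $E+rd=k'\omega-l'$. We cannot have $k'=l'=0$, because \eqref{eq:t} would then give $t=r\ge1$. So if $|k'|\le1$, then $|E+rd|\ge\omega$, and \eqref{eq:claim} follows from $k\ge34$. If $|k'|\ge2$, then $k|E+rd|\ge|k'|\,\|k'\omega\|\ge0.437$. This proves \eqref{eq:claim}.

Finally, for $k\ge2$,
$$
|j-\lambda t|\,\|j\theta\|\ge\Big(1-\frac\sigma2\Big)\kappa\,k|E+rd|>0.984\cdot0.904\cdot0.437>0.388>\cs.\qedhere
$$
\end{proof}

\end{document}
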